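\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{property}{Property}

\begin{document}

\title{Bounding the critical probability in fractal percolation by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract:} We give a short proof of Don's theorem comparing planar fractal percolation with site percolation, and of the convergence of the resulting lower bounds to the critical probability $p_c(M)$.

For the upper bounds, we replace his computer calculations by a count of chains of discarded squares. This gives $p_c(2)<0.97$, $p_c(3)<0.94$ and $p_c(4)<0.92$, where he obtained $0.993$, $0.940$ and $0.972$. We do not recover his computer aided lower bounds $p_c(2)>0.881$ and $p_c(3)>0.784$.

\section{Introduction}

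Fractal percolation is a random subset of the unit square that goes back to Mandelbrot \cite{Mandelbrot}. Fix an integer $M\geq2$ and $p\in[0,1]$, and write $q=1-p$. A \emph{square of level} $n\in\mathbb Z$ is a closed square of the grid $M^{-n}\mathbb Z^2$. Mark each square of positive level in the plane with probability $q$, independently. A square \emph{survives} if it is not contained in a marked square. Let $K_n$ be the union of the surviving squares of level $n$ in $[0,1]^2$, and let $K=\bigcap_nK_n$. Write $\theta(p)$ for the probability that a connected subset of $K$ meets the left and right sides of $[0,1]^2$, and put $p_c(M)=\inf\{p:\theta(p)>0\}$.

Chayes, Chayes and Durrett \cite{Chayes} proved in 1988 that $M^{-1/2}\leq p_c(M)<1$. Dekking and Meester \cite{Dekking} obtained $p_c(3)<0.991$, and White \cite{White} obtained $p_c(2)\geq0.810$. Don \cite{Don} then showed that
\[
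0.881<p_c(2)<0.993,\qquad 0.784<p_c(3)<0.940,\qquad p_c(4)<0.972,
\]
and the survey \cite{Survey} lists his bounds as the best known. He encodes realizations by non-crossing partitions of boundary segments and iterates the law of the code by computer. The bound $p_c(3)<0.940$, for instance, takes $1000$ iterations on an alphabet of $1430$ letters.

Don's lower bounds rest on the following theorem. Say that \emph{two sides are connected in} $K_n$ if two different sides of $[0,1]^2$ are joined by a path of level $n$ squares of $K_n$ in which consecutive squares share a side. Let $\pi_n(p)$ be the probability of this event, and let $p_c^{site}$ be the critical probability of site percolation on $\mathbb Z^2$.

\begin{theorem}[Don]\label{thm:coupling}
If $\pi_n(p)<p_c^{site}$ for some $n$, then $p<p_c(M)$.
\end{theorem}

Section \ref{sec:lower} proves this theorem and shows that the lower bounds it provides converge to $p_c(M)$. The comparison is Don's, but we apply it once, in the whole plane. This removes his delayed process, the limit of large boxes and the appeal to subcritical crossing estimates. In their place we use a classical theorem from \cite{Chayes}.

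The new method is in Section \ref{sec:chains}. If $K_n$ has no crossing, then a chain of marked squares blocks it. We bound the expected number of such chains, as in the Peierls argument, by cutting each chain at its largest squares. No alphabet and no numerical iteration are needed. Controlling the removed set one scale at a time is an idea used by Menshikov, Popov and Vachkovskaia \cite{MPV} for widely separated scales. Here the estimates must work for scale ratios $2$, $3$ and $4$. We prove the following without a computer.

\begin{theorem}\label{thm:bounds}
The critical probabilities satisfy
\begin{enumerate}
\item $p_c(2)>0.75$ and $p_c(3)>0.65$;
\item $p_c(2)<0.97$, $p_c(3)<0.94$ and $p_c(4)<0.92$.
\end{enumerate}
\end{theorem}

Thus Don's comparison theorem, his convergent sequence and his three upper bounds are obtained at full strength, and two of the upper bounds are improved. \textbf{Part 1 falls short of his numerical lower bounds.} For the values $0.881$ and $0.784$ we know no proof other than the computation in \cite{Don}.

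\section{Lower bounds for $p_c(M)$}\label{sec:lower}

\subsection{Fractal percolation in the plane}

Squares of level $0$ will be called \emph{cells}. For a square $S$ of level $n\geq0$, let $K^S$ be the intersection over $m\geq n$ of the union of the surviving level $m$ squares in $S$. As $S$ runs over the cells, the sets $K^S$ are independent copies of $K$. Denote their union by $\hat K$. We use the basic description of the two phases from \cite{Chayes}; for the first statement see also \cite{Dekking}.

\begin{property}\label{prop:phases}
If $p<p_c(M)$, then $K$ is a.s.\ totally disconnected. If $p\geq p_c(M)$, then $\hat K$ a.s.\ has an unbounded connected component.
\end{property}

A given point lies in at most four squares of level $m$, and each survives with probability $p^m$. So for $p<1$, a.s.\ $\hat K$ contains no vertex of any of the grids.

\begin{lemma}\label{lem:path}
Let $p_c(M)\leq p<1$ and $n\geq0$. Almost surely there is an infinite path of distinct level $n$ squares $S_1,S_2,\ldots$ such that, for all $i$, the squares $S_i$ and $S_{i+1}$ share a side and $K^{S_i}\cap K^{S_{i+1}}\neq\emptyset$.
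\end{lemma}

\textbf{Proof} Join two level $n$ squares $S,T$ if $K^S$ meets $K^T$. Since $\hat K$ contains no vertex, joined squares share a side. The sets $K^S$ form a locally finite closed cover of $\hat K$, so a connected subset of $\hat K$ is covered by one component of this graph. By Property \ref{prop:phases} some component is infinite, and it contains an infinite path.\hfill$\Box$

\subsection{Coupling with site percolation}

\textbf{Proof of Theorem \ref{thm:coupling}} Let $p\geq p_c(M)$. We show that $\pi_n(p)\geq p_c^{site}$, which is clear if $p=1$. Call a cell \emph{open} if two of its sides are connected in its copy of $K_n$. Cells are open independently with probability $\pi_n(p)$.

Follow the path of Lemma \ref{lem:path} and list the sides of cells that it crosses, omitting immediate repetitions. This gives an unbounded sequence $e_1,e_2,\ldots$. In passing from $e_i$ to $e_{i+1}$ the path stays in one cell $T_i$, which is therefore open. Both $T_i$ and $T_{i+1}$ have $e_{i+1}$ as a side, so they are equal or adjacent. Hence there is a.s.\ an infinite open cluster, and $\pi_n(p)\geq p_c^{site}$.\hfill$\Box$

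\subsection{Convergence of the lower bounds}

Fix $0<c\leq p_c^{site}$, and for $n\geq1$ put $p_c^n(M)=\sup\{p:\pi_n(p)<c\}$. Each $\pi_n$ is a polynomial, so these numbers are computable when $c$ is rational.

\begin{proposition}[Don]
The sequence $p_c^n(M)$ increases strictly to $p_c(M)$.
\end{proposition}

\textbf{Proof} For $0<p<1$ the events defining $\pi_n(p)$ decrease in $n$, and their probabilities decrease strictly. Also $\pi_n(p_c^n(M))=c$, so by continuity the sequence is strictly increasing. By Theorem \ref{thm:coupling} it is bounded by $p_c(M)$.

Let $p<p_c(M)$. If two sides are connected in every $K_n$, then by compactness a connected subset of $K$ meets two different sides. By Property \ref{prop:phases} this subset is a.s.\ a single point, hence a corner. But a.s.\ $K$ contains no corner. So $\pi_n(p)\to0$, and $p_c^n(M)\geq p$ for large $n$.\hfill$\Box$

\subsection{An explicit criterion}

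The next lemma is used only for part 1 of Theorem \ref{thm:bounds}. It combines the branching process of adjacent pairs from \cite{Chayes} with a classical fact. On $\mathbb Z^2$, let sites be open with probability $p$ and bonds with probability $b$, all independently. If $pb\leq1/2$, there is a.s.\ no infinite cluster. Indeed, the percolation probability is at most that of bond percolation with parameter $pb$ \cite{Hammersley}, which is zero \cite{Harris}.

\begin{lemma}\label{lem:bond}
Let $M^{-1/2}<p<1$. Define $\beta\in(0,1)$ and $\gamma$ by
\[
1+\beta+\cdots+\beta^{M-1}=p^{-2},\qquad \gamma=\frac{q}{1-p\beta^{M-1}}.
\]
If $p(1-\gamma^2\beta^{M-2})\leq1/2$, then $p<p_c(M)$.
\end{lemma}

\textbf{Proof} Take the level $1$ squares as sites, open when unmarked, and their sides as bonds. An $M$-adic subinterval $I$ of a bond $e$, of level $j\geq2$, is a side of two level $j$ squares. Assign both squares to $I$, unless $I$ contains an endpoint of $e$. In that case assign only the square on the left, looking along $e$ from that endpoint. A square bordering two bonds sits in a corner and lies to the left of just one of them, so no square is assigned twice.

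Call $e$ open if it has nested subintervals $I_2\supset I_3\supset\cdots$, one of each level, whose assigned squares are all unmarked. Then all sites and bonds are independent. Let $\beta'$ and $\gamma'$ be the probabilities that no such sequence starts at a given subinterval containing no endpoint and one endpoint of $e$, respectively. Then
\[
\beta'=1-p^2+p^2(\beta')^M,\qquad \gamma'=q+p\gamma'(\beta')^{M-1}.
\]
So $\beta'\geq\beta$ and $\gamma'\geq\gamma$, and a bond is open with probability at most $1-\gamma^2\beta^{M-2}$. Hence there is a.s.\ no infinite cluster. If $p\geq p_c(M)$, however, the path of Lemma \ref{lem:path} with $n=1$ would use only open sites and open bonds.\hfill$\Box$

\section{Counting chains}\label{sec:chains}

\subsection{Strategy for upper bounds}

Squares of level $-1$ will be called \emph{blocks}, so a block consists of $M^2$ cells. Two distinct cells are \emph{neighbours} if they intersect. A cell has eight neighbours.

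\begin{definition}
Let $A$ and $B$ be cells or blocks. An \emph{$n$-chain} from $A$ to $B$ is a sequence of squares $A=S_0,S_1,\ldots,S_{k+1}=B$, with $k\geq0$, such that
\begin{itemize}
\item the \emph{inner} squares $S_1,\ldots,S_k$ have levels in $\{1,\ldots,n\}$;
\item $S_i$ meets $S_j$ if and only if $|i-j|\leq1$.
\end{itemize}
Its \emph{weight} is $q^k$. The total weight of these chains is denoted by $G_n(A,B)$.
\end{definition}

The second condition implies that no inner square is contained in another member of the chain. In particular, the weight is the probability that all inner squares are marked. If $A$ meets $B$, then $G_n(A,B)=1$. If $A$ is a block disjoint from $B$, we can replace $A$ by one of its cells that meets $S_1$. Hence in that case
\begin{equation}\label{eq:block}
G_n(A,B)\leq\sum_{\text{cells }P\subset A}G_n(P,B).
\end{equation}
For a cell $Q$ and $v\in\mathbb Z^2$, put $g_n(v)=G_n(Q,Q+v)$ if $\|v\|_\infty\geq2$, and $g_n(v)=0$ otherwise. This function is invariant under the symmetries of the square. Let
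\[
f_n(x)=\sum_{y\in\mathbb Z}g_n(x,y).
\]

\begin{lemma}\label{lem:peierls}
We have $\theta(p)\geq1-\sup_nf_n(2)$.
\end{lemma}

\textbf{Proof} Suppose $K_n$ has no left-right crossing. By planar duality, the level $n$ squares of $[0,1]^2$ that do not survive contain a path from bottom to top in which consecutive squares intersect. Each of them lies in a marked square of level at most $n$. So such marked squares link the cell below $[0,1]^2$ to the cell above it, and a shortest linking sequence is an $n$-chain. This has probability at most $g_n(0,2)\leq f_n(2)$. By compactness, $K$ has a crossing if every $K_n$ has one.\hfill$\Box$

\medskip
We will show by induction on $n$ that
\begin{equation}\label{eq:hyp}
f_n(x)\leq a\,r^{x-2}\qquad\text{for all }x\geq2.
\end{equation}
The constants depend on three parameters $0<a<1$, $z\geq3$ and $\lambda>0$. Put
\[
r=z^{-M},\qquad s=z^{-1}+\cdots+z^{-M},\qquad \kappa=1+q(1+2/z),
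\]
\[
L=a\,\frac{z^2+z+z^{-1}+z^{-2}}{1-rz},\qquad H=\frac{1}{1-q\,(1+(4+\lambda)/z)},
\]
\[
U=(M+2)(1+r/z)+(2+M\lambda)s,\qquad W=2(1+r/z)+(1+\lambda)s.
\]

\begin{proposition}\label{prop:criterion}
Suppose that
\begin{align}
q\,(3z+1+1/z+\lambda)&\leq1,\label{eq:c1}\\
\kappa L&\leq\lambda,\label{eq:c2}\\
qHUWzr+\frac{aMr^{M-1}}{(1-r)^2}&\leq a.\label{eq:c3}
\end{align}
Then \eqref{eq:hyp} holds for every $n$, and $\theta(p)\geq1-a>0$.
\end{proposition}

Note that \eqref{eq:c1} makes the denominator of $H$ positive. Since $f_0=0$, only the induction step needs proof. For the rest of this section we assume \eqref{eq:c1}--\eqref{eq:c3}, fix an $n$ for which \eqref{eq:hyp} holds, and drop the index $n$ from $G_n$, $g_n$ and $f_n$.

\subsection{Walks on cells}

We first record two consequences of \eqref{eq:hyp}:
\begin{equation}\label{eq:moments}
\kappa\sum_{x\in\mathbb Z}f(x)z^{x}\leq\lambda,\qquad \kappa\sum_{x\in\mathbb Z}f(x)\leq\lambda/z.
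\end{equation}
The terms with $|x|\geq2$ contribute at most $a(z^2+z^{-2})/(1-rz)$ to $\sum f(x)z^x$. If $|x|\leq1$ and $g(x,y)>0$, then $|y|\geq2$, so $f(-1)+f(0)+f(1)\leq2a/(1-r)$. As $f$ is even, these three terms contribute at most $a(z+z^{-1})/(1-r)$. Thus $\sum f(x)z^x\leq L$. Similarly $\sum f(x)\leq4a/(1-r)$, which is at most $L/z$ because $z\geq3$. Now \eqref{eq:c2} gives \eqref{eq:moments}.

A \emph{walk} is a sequence of cells $Q_1,\ldots,Q_k$, with $k\geq1$, such that $Q_l\neq Q_{l+1}$ and $Q_l\cap Q_{l+2}=\emptyset$. Its weight is $q^{k-1}\prod_{l<k}G(Q_l,Q_{l+1})$. Number the columns of cells from left to right and fix a column $j$. Let $F(Q)$ be the total weight of the walks that start at $Q$ and end in column $j$. For a neighbour $P$ of $Q$, let $F(Q\mid P)$ count only those walks whose second cell, if there is one, is disjoint from $P$.

\begin{lemma}\label{lem:walk}
For $Q$ in column $i$, put $h(Q)=Hz^{-|i-j|}$. Then $F(Q)\leq\kappa h(Q)$ and $F(Q\mid P)\leq h(Q)$.
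\end{lemma}

\textbf{Proof} We prove both bounds for walks of at most $m$ cells, by induction on $m$, starting from $m=0$. Split off the first step. If it goes to a neighbour $Q'$, the rest of the walk is counted by $F(Q'\mid Q)$. So the induction hypothesis bounds $F(Q)$ by
\begin{equation}\label{eq:step}
\mathbf 1_{\{i=j\}}+q\sum_{Q'\text{ neighbour of }Q}h(Q')+q\kappa\sum_vg(v)h(Q+v).
\end{equation}
If $i\neq j$, then by \eqref{eq:moments}, the symmetry of $f$ and \eqref{eq:c1}, this is at most
\[
q\,(3z+2+3/z+\lambda)\,h(Q)\leq\kappa h(Q).
\]
If $i=j$, it is at most $1+qH(2+6/z+\lambda/z)$, which equals $\kappa H$ by the definition of $H$.

A neighbour $P$ of $Q$ meets at least three neighbours of $Q$, counting $P$ itself, and one of these lies in column $i$. For $F(Q\mid P)$ these three terms drop out of \eqref{eq:step}. This saves at least $q(1+2/z)h(Q)=(\kappa-1)h(Q)$.\hfill$\Box$

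\subsection{Adding a level}

\textbf{Proof of Proposition \ref{prop:criterion}} Fix $x\geq2$ and put $d=M(x-1)$. Magnify the plane by a factor $M$. Then $f_{n+1}(x)$ is the total weight of the chains with inner squares of levels $0,\ldots,n$ that lead from a fixed block $B$ in columns $1-M,\ldots,0$ to any block $B'$ in columns $d+1,\ldots,d+M$.

Cut such a chain at its inner cells $Q_1,\ldots,Q_k$. The pieces are $n$-chains. If $k\geq1$, then $Q_1,\ldots,Q_k$ is a walk, $Q_1\not\subset B$ and $Q_k\not\subset B'$. If $k\geq2$, then also $Q_2\cap B=\emptyset$.

\emph{Chains with $k=0$.} Apply \eqref{eq:block} at both ends and then \eqref{eq:hyp}. These chains weigh at most
\[
M\sum_{i,j\geq0}f(d+1+i+j)\leq\frac{aMr^{d-1}}{(1-r)^2}\leq\frac{aMr^{M-1}}{(1-r)^2}\;r^{x-2}.
\]

\emph{The first piece, when $k\geq1$.} If $Q_1$ meets $B$, it has a neighbour $P\subset B$, and the walk is counted by $F(Q_1\mid P)$. Otherwise we use the bound on $F(Q_1)$, which costs a factor $\kappa$. Accordingly, let $u_i$ be the number of cells of column $i$ that meet $B$ without lying in it, plus $\kappa\sum_Q G(B,Q)$, where $Q$ runs over the cells of column $i$ disjoint from $B$. There are $M+2$ cells of the first kind in each of columns $1$ and $-M$, and two in each column in between. With \eqref{eq:block} and \eqref{eq:moments} we get
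\[
\sum_iu_iz^{i-1}\leq(M+2)(1+r/z)+2s+Ms\lambda=U.
\]

\emph{The last piece, when $k\geq1$.} Let $w_j$ be the maximum, over cells $Q$ in column $j$, of $\sum_{B'}G(Q,B')$, where $B'$ runs over the target blocks not containing $Q$. The cell $Q$ meets at most two of these blocks if $j=d$ or $j=d+M+1$, at most one if $d<j\leq d+M$, and none otherwise. By \eqref{eq:block}, the blocks disjoint from $Q$ contribute at most $\sum_{l=1}^Mf(d+l-j)$. Hence, by \eqref{eq:moments} and $\kappa\geq1$,
\[
\sum_jw_jz^{d-j}\leq2(1+r/z)+s+s\lambda=W.
\]

We have $z^{-|i-j|}\leq z^{i-1}z^{d-j}z^{1-d}$. So by Lemma \ref{lem:walk}, the chains with $k\geq1$ weigh at most
\[
q\sum_{i,j}u_i\,Hz^{-|i-j|}\,w_j\leq qHUWz^{1-d}=qHUWzr\cdot r^{x-2},
\]
where the factor $q$ accounts for $Q_1$. Adding the chains with $k=0$ and using \eqref{eq:c3} gives $f_{n+1}(x)\leq ar^{x-2}$. This completes the induction, and Lemma \ref{lem:peierls} gives $\theta(p)\geq1-a$.\hfill$\Box$

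\section{Numerical results}

\textbf{Proof of Theorem \ref{thm:bounds}} For the lower bounds we use Lemma \ref{lem:bond}. If $M=2$ and $p=3/4$, then $\beta=7/9$, $\gamma=3/5$ and $p(1-\gamma^2)=0.48$. If $M=3$ and $p=0.65$, then $\beta>0.77$, $\gamma>0.569$ and $p(1-\gamma^2\beta)<0.49$.

For the upper bounds we use Proposition \ref{prop:criterion}. The first four rows of the table are exact choices. The remaining rows follow by substitution and are rounded upwards.

\begin{center}
\begin{tabular}{l|lll}
 & $M=2$ & $M=3$ & $M=4$\\ \hline
$q$ & $0.03$ & $0.06$ & $0.08$\\
$z$ & $8$ & $4$ & $3.2$\\
$\lambda$ & $8$ & $3.4$ & $1.58$\\
$a$ & $0.093$ & $0.143$ & $0.0975$\\ \hline
$H$ & $1.082$ & $1.207$ & $1.282$\\
$U$ & $6.540$ & $9.023$ & $9.764$\\
$W$ & $3.270$ & $3.452$ & $3.168$\\ \hline
left side of \eqref{eq:c1} & $0.9938$ & $0.9990$ & $0.9994$\\
left side of \eqref{eq:c2} & $7.956$ & $3.378$ & $1.574$\\
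left side of \eqref{eq:c3} & $0.0898$ & $0.1411$ & $0.0969$
\end{tabular}
\end{center}

In each column the inequalities \eqref{eq:c1}--\eqref{eq:c3} are strict, so they still hold for a slightly larger $q$. Therefore $p_c(2)<0.97$, $p_c(3)<0.94$ and $p_c(4)<0.92$.\hfill$\Box$

\end{document}
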